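# Forbidden ordered patterns beyond three vertices: the exact limit of tractability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every graph class defined by forbidden ordered patterns on three vertices can be recognized in polynomial time. Assuming P ≠ NP, we determine all sets of patterns, of any sizes, whose finite subfamilies all have this property. There are exactly four maximal such sets. Each is infinite and contains all three-vertex patterns. In particular, we obtain a complete P versus NP-complete dichotomy for a single forbidden induced ordered graph.

## 1. Introduction

A *pattern* is a graph with a linear order on its vertices. An ordering of a graph G *avoids* a pattern H if no induced subgraph, with the inherited order, is isomorphic to H. For a finite family 𝓕, let C(𝓕) be the class of graphs having an ordering that avoids every member of 𝓕. Its recognition problem, Ord(𝓕), is in NP. The patterns with undecided pairs in [FH] abbreviate finite families of our patterns. Mirroring or complementing all members of 𝓕 does not change the complexity.

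### Previous results

Feuilloley and Habib [FH] classified the classes defined by three-vertex patterns. They summarize their main result by saying that recognition is polynomial, and mostly linear, for every such family. Polynomiality was first proved by Hell, Mohar and Rafiey [HMR]. The paper [FH] calls the P/NP boundary for larger patterns an essential problem.

Duffus, Ginn and Rödl [DGR] proved that Ord(H) is NP-complete for almost all 2-connected H. They conjectured this for all non-complete 2-connected H, and Kun and Nešetřil [KN] proved the conjecture. Even with complementation, this leaves infinitely many patterns unclassified. On four vertices it gives hardness for 18 of the 64 patterns.

Kun and Nešetřil also showed that every NP problem is polynomially equivalent to some Ord(𝓕). Hence arbitrary families admit no dichotomy unless P = NP. Depian et al. [D+] give algorithms for restricted input graphs.

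### New results

For p ≥ 2, let L_p be the star with p leaves and its centre last, and let R_p be its mirror. Let T be the three-vertex path with its centre in the middle. Write co-H for the complement of H.

A pattern is **elementary** if it or its complement is complete, is T, or is some L_p or R_p. A set of patterns is **tame** if all its members are elementary and it contains no pair {L_p, R_q} or {co-L_p, co-R_q} with p, q ≥ 3.

**Theorem.**

- **(A)** Ord(𝓕) is in P for every finite tame family 𝓕.
- **(B)** Ord({L_p, R_q}) is NP-complete for all p, q ≥ 3.
- **(C)** Ord(H) is NP-complete for every non-elementary pattern H.

**Corollary 1.** Assume P ≠ NP, and let 𝓗 be any set of patterns. Then Ord(𝓕) is in P for every finite 𝓕 ⊆ 𝓗 if and only if 𝓗 is tame.

The set of all three-vertex patterns is tame. So (A) extends the three-vertex tractability theorem, and (B) and (C) show that the extension is best possible. A maximal tame set is obtained by choosing one direction for the stars with at least three leaves and one for their complements.

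**Corollary 2.** For each k ≥ 4, Ord(H) is in P for the six k-vertex patterns K_k, L_{k−1}, R_{k−1} and their complements. It is NP-complete for every other k-vertex pattern.

The new part of (C) is the case where neither H nor co-H is 2-connected, apart from isolated known examples such as monotone paths. We do not improve the running times of [FH]. An individual non-tame family can still be tractable, for example the family of all orderings of one graph.

### Results used

**(F1)** Ord(J) is NP-complete if J is 2-connected and not complete [KN].

**(F2)** Fix finitely many relations on ℚ that are invariant under increasing bijections. Their constraint satisfaction problem (CSP) reduces in polynomial time to instances in which each variable occurs a bounded number of times [KN, §2]. Our relations force distinct entries, so solutions may be taken to be linear orders.

**(F3)** For every g, each finite-domain CSP reduces in polynomial time to its instances of girth greater than g [K].

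**(F4)** The following problems are NP-complete:

- Betweenness [O];
- positive 1-in-r SAT for r ≥ 3, and every Boolean CSP containing ≠ and a relation that is neither bijunctive nor affine [S];
- deciding whether a graph of maximum degree four has an ordering in which, at every vertex, the numbers of left and right neighbours differ by at most one [KKW].

**(F5)** The top level of the modular decomposition partitions a graph with at least two vertices into modules. The partition is the same for the complement, and its quotient is complete, edgeless or prime. A transitive orientation directs all edges between two parts the same way. A prime graph has at most two transitive orientations [G]. All these objects are computable in polynomial time.

**(F6)** For fixed p and q, one can list in polynomial time all partitions of a graph into a part with no independent p-set and a part with no q-clique [FHKM].

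We also use that C(L_2) is the class of chordal graphs, whose maximal cliques can be listed in polynomial time. A *source* is a vertex with no left neighbour, and a *sink* is one with no right neighbour.

## 2. Proof of (A)

Complete and edgeless patterns do not depend on the ordering, so we test for them and discard them. Of each kind L, R, co-L, co-R, we keep only the smallest member. These four kinds are conditions at single vertices:

- L_p: the left neighbours contain no independent p-set.
- co-L_p: the left non-neighbours contain no p-clique.
- R_q and co-R_q: the same on the right.

An ordering avoids T exactly when directing the edges from left to right is transitive.

**Greedy rule.** Suppose a set W is to be ordered, the sets before and after W are given, and only R and co-R are imposed on W. These conditions persist at a vertex when the set before it grows. So we may repeatedly append any vertex satisfying them: if a valid ordering exists, its first unplaced vertex is always available. The rule also works with precedence constraints, with blocks in place of vertices, and symmetrically for L and co-L.

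By tameness, the following cases are exhaustive up to mirror and complement.

### Case 1: T ∈ 𝓕, and either co-T ∈ 𝓕 or 𝓕 contains no co-R

Take the partition in (F5). We claim that the parts may be assumed to be intervals. If co-T ∈ 𝓕, this follows from (F5) for G and its complement.

Otherwise, move each part to the position of its last vertex, keeping its internal order. No edge changes direction, so T, L and R are still avoided. Suppose co-L now appears, with its isolated vertex in a part M. Its clique is inside M or disjoint from M, because M is a module. In the first case the copy existed before. In the second case the clique and the last vertex of M formed a copy before. This proves the claim.

Call a copy of a pattern *crossing* if it is not inside one part. It meets each part in an interval that is a module of the pattern. Such an interval is either a single vertex or a set of non-central vertices of a star or co-star. Hence the existence of crossing copies depends only on the order of the parts. We solve the parts recursively and order them as follows.

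If the quotient is complete, a crossing copy is a star with all its leaves in one part. Its existence depends only on which parts are first and last, so we try all choices. The edgeless case is complementary.

If the quotient is prime and co-T ∈ 𝓕, there are at most four candidate orders. If it is prime and co-T ∉ 𝓕, try its at most two transitive orientations. Each decides T, L and R, and the greedy rule finds a linear extension satisfying co-L if there is one.

### Case 2: 𝓕 contains co-T, L_2 and R_q, but not T

We may assume G is chordal. Avoiding co-T and L_2 means that

(1) if u < v < w and uw is an edge, then uv is an edge.

Components are therefore intervals. As for an edgeless quotient above, we may assume G is connected.

In a valid ordering, let K(v) be the clique consisting of v and its left neighbours. If v′ is the successor of v, then K(v′) − v′ ⊆ K(v) by (1). Cut after v whenever this inclusion is strict. Each resulting block is a clique whose vertices have the same neighbours before the block.

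At a cut after v, condition (1) shows that K(v) is a maximal clique and that the suffix is a union of components of G − K(v). By (1) and connectivity, the vertex of K(v) whose last neighbour is latest has a neighbour in each of these components. So there are fewer than q of them. Thus all these suffixes belong to a computable family of polynomial size, to which we add V(G) and ∅.

Consider S ⊃ S′ in this family such that W = S∖S′ is a clique whose vertices have the same neighbours outside S. Regard co-T as a condition at its middle vertex. When W is placed between V(G)∖S and S′, every condition on W except R_q is independent of the order of W. The greedy rule therefore decides whether this step is possible. It remains to search for a sequence of steps from V(G) to ∅.

### Case 3: 𝓕 contains neither T nor co-T

Suppose L_p, co-R_q ∈ 𝓕. In a valid ordering, let A be the longest prefix with no independent p-set. Let B be the longest suffix disjoint from A with no q-clique. We claim that boundedly many vertices remain.

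If more than two remain, the first completes an independent p-set I with A, and the last completes a q-clique K with B. Every other remaining vertex has a non-neighbour i ∈ I and a neighbour κ ∈ K. For fixed (i, κ), these vertices contain no q-clique, by the condition at i. They contain no independent p-set, by the condition at κ. Ramsey's theorem proves the claim.

By (F6), we can try all choices of A, B and the order of the rest. The condition L_p is automatic on A, and co-R_q is automatic on B. Do the same if 𝓕 contains an R and a co-L, and keep the compatible choices.

This cuts the vertex set into segments that can be ordered independently. On a segment with more than one vertex, the remaining conditions lie in one of {L, co-L}, {R, co-R}, {L, R}, {co-L, co-R}. The greedy rule handles the first two. By tameness and symmetry, it remains to order a segment W subject to L_2 and R_q, with G chordal.

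Let Q consist of W and everything before it. Call a connected set C ⊆ W *feasible* if it can be ordered, after Q∖C and before V(G)∖Q, so that its vertices satisfy both conditions. Then W can be ordered exactly when its components are feasible. Let S be the set of neighbours of C in Q∖C.

**Claim.** C is feasible if and only if G[Q] has a maximal clique K with S ⊊ K ⊆ S ∪ C such that:

- K∖S can be ordered at the start of C so that its vertices satisfy R_q;
- all components of C∖K are feasible.

Sufficiency follows by concatenation. For necessity, take a feasible ordering. By L_2, no induced path with interior in C has its latest vertex in its interior. Hence S is a clique, and the first vertex of C is adjacent to all of S.

Starting with S, scan C and select each vertex adjacent to everything selected so far. This gives a maximal clique K. The left neighbours of a selected vertex of C form a clique containing all earlier selected vertices, so they were all selected. Moving K∖S to the start of C therefore reverses no edge. This proves the claim.

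The components of C∖K are components of G[Q] − K. So the recursion has polynomially many states, and the first test in the claim is greedy. This proves (A). ∎

## 3. Proof of (B)

Put a = p − 1 and b = q − 1. By mirroring, assume 2 ≤ a ≤ b, and put β = b − a + 2. A vertex of *type* (i, j) is allowed at most i left and j right neighbours.

First consider ordering a triangle-free graph X whose vertices have types (2, β), (1, β−1) or (0, β−2). We reduce this problem to Ord({L_p, R_q}). Write the type of x as (a − j(x), b − j(x)), and let t = 2a|X| + 1.

On V(X) × [t]^a, put a copy of X on each fibre V(X) × {u}. In {x} × [t]^a, make each axis-parallel line in the first j(x) directions a clique. The neighbourhood of (x, u) is then the disjoint union of an independent copy of N_X(x) and j(x) cliques.

Ordering all fibres by a solution for X avoids both stars. Conversely, there are at most a|X|t^{a−1} such lines. So in any ordering some fibre contains no first or last vertex of a line. If the ordering avoids both stars, this fibre gives a solution for X.

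The problem with types (2,2) and (1,1) is NP-hard by the last item of (F4). Give degree-two vertices type (1,1) and all others type (2,2), and subdivide each edge by a vertex of type (1,1). This settles β = 2.

For β ≥ 3, it suffices to lower either allowance of a vertex x by one. A pendant vertex of type (0, β−2) lowers the left allowance. In particular, type (1, β) is available.

To lower the right allowance, attach to x a vertex u of type (1, e), where e ∈ {β−1, β} is even. Give u another e neighbours of type (1, β), grouped in pairs z, z′. Give each pair β new common neighbours of type (2, β).

Each z has degree β + 1, so it has exactly one left neighbour. If z < u, that neighbour is one of the new common neighbours, say y. If z′ < y, then z′ < u. If y < z′, then y is the only left neighbour of z′, and again z′ < u. So u would have two left neighbours, which is impossible.

Thus all e vertices follow u, which forces x < u. Placing u, then the pairs, then their common neighbours satisfies the gadget. No triangles are created. ∎

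## 4. A sparse gadget construction

The construction below is a variant of sparse incomparability, inspired by its ordered version in [KN]. Lemma 1 is the moving-knife argument, and Lemma 2 is the Erdős–Hajnal random construction.

**Lemma 1.** Let V_x be disjoint N-element subsets of a linear order, indexed by the vertices of a graph of maximum degree at most d < N. There are subsets W_x ⊆ V_x of size ⌊N/(d+1)⌋ and a linear order ≺ of the indices such that W_x < W_y whenever x ≺ y are adjacent.

*Proof.* Take d + 1 consecutive pieces of this size in each V_x. Among the remaining pieces of unprocessed indices, choose the one ending first, and make it W_x for its index x. Discard the first remaining piece of each unprocessed neighbour of x. Repeat, and let ≺ be the processing order. Each index loses at most d pieces. ∎

**Lemma 2.** Fix r_1, …, r_M ≥ 2, g and ε > 0. For large N there are sets E_m of r_m-tuples of distinct elements of [N] with the following properties. Together they form a hypergraph of girth greater than g. Each E_m meets every product of r_m sets of size at least εN.

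*Proof.* Put δ = 1/(2g), and select each r_m-tuple for E_m with probability N^{1−r_m+δ}. By Chernoff's bound, with high probability each of the 2^{O(N)} products contains Ω(N^{1+δ}) selected tuples. The expected number of cycles of length at most g is O(N^{1/2}). Delete one tuple from each. ∎

A *gadget* is a graph Γ with a list of r ≥ 2 distinct terminals. A *constraint* is an expression Γ(x_1, …, x_r), in which variables may repeat.

**Lemma 3.** Fix finitely many gadgets, a bound on the occurrences of each variable, and integers s and g ≥ 3. From a set of constraints one can construct in polynomial time a bounded-degree graph G as follows. It has disjoint sets V_x, and for each constraint Γ(x_1, …, x_r) it has copies of Γ with i-th terminal in V_{x_i}. Non-terminals are private to their copy, and all edges come from copies. Moreover:

**(a)** Two copies share at most one vertex, and each cycle of length at most g lies in one copy.

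**(b)** Every ordering of G yields an order ≺ of the variables and nonempty sets U_x^1 < … < U_x^s in V_x, with union U_x, such that:

- U_x < U_y whenever x ≺ y share a constraint;
- for every constraint, all indices j_1, …, j_r and every i, each vertex of U_{x_i}^{j_i} is the i-th terminal of a copy for that constraint with terminals in U_{x_1}^{j_1} × … × U_{x_r}^{j_r}.

**(c)** Suppose each vertex of the sets U_x marks at most μ copies containing it. If s > μr, each r-ary constraint has an unmarked copy with all terminals in the sets U_x.

*Proof.* Colour the constraints with boundedly many colours so that constraints of one colour have equal arity and share no variable. Apply Lemma 2 with a small constant ε. Then N and the E_m are constants. Put V_x = {x} × [N]. For each constraint of colour m and each (a_1, …, a_r) ∈ E_m, attach a copy at the terminals (x_i, a_i).

Projection to [N] is locally injective on the incidence graph of terminals and copies. A short cycle there would therefore give one in the hypergraph of Lemma 2. This proves (a).

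For (b), apply Lemma 1 and split each W_x into s consecutive, nearly equal parts. The second item of (b) imposes at most ρ requirements on each part, where ρ is a constant independent of ε. Choose ε so that each part has at least (ρ+1)⌈εN⌉ vertices.

While some vertex fails a requirement, delete it and charge that requirement. Consider the first time a requirement has been charged ⌈εN⌉ times. All parts still have at least εN vertices. Apply Lemma 2 to the charged vertices in the relevant position and the current parts in the other positions. The resulting copy shows that one charged vertex did not fail. So this never happens, and (b) follows.

For (c), take i with |U_{x_i}| largest. Varying the index at another position gives s|U_{x_i}| distinct copies. At most μr|U_{x_i}| of them are marked. ∎

We always take g ≥ 5 and s sufficiently large. Call a copy *typical* if its terminals lie in the sets U_x and none of them has its first or last neighbour in that copy. By (c), every constraint has a typical copy.

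We use three ordering problems, each with distinct variables in every constraint:

- *Betweenness:* z lies between x and y.
- *Non-betweenness:* z does not lie between x and y.
- *Non-crossing:* the pairs {x, x′} and {y, y′} do not alternate.

A betweenness constraint is the conjunction of two non-betweenness constraints. Non-betweenness reduces to non-crossing by pairing each z with one new variable. That variable may be assumed last, because alternation is invariant under rotation. By (F2), all three problems are NP-hard with bounded occurrences.

## 5. Reduction of (C) to four graph types

**Lemma 4.** Suppose H has a non-complete 2-connected induced subgraph J, and no other vertex set of H induces a graph isomorphic to J, ignoring the order. Then Ord(H) is NP-hard.

*Proof.* Number J as 1, …, j in its inherited order. Consider sets of j-tuples of distinct variables that are closed under permuting positions by automorphisms of the graph J. The problem is to order the variables so that no tuple is increasing. Ord(J) reduces to this by listing all induced embeddings. By (F1) and (F2), it is NP-hard with bounded occurrences.

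Let h_1 < … < h_k be the vertices of H. Choose a nondecreasing map φ: V(H) → V(J) that fixes J. Use H as a gadget with every vertex a terminal, and replace each tuple by H(x_{φ(h_1)}, …, x_{φ(h_k)}). Apply Lemma 3 with g, s ≥ k.

By (a) and 2-connectivity, every induced J lies in one gadget copy, and so is its designated copy of J. Ordering the sets V_x by a solution therefore avoids J, and hence H.

Conversely, suppose a tuple is increasing in ≺. By (b), there is a copy whose i-th terminal lies in U^i_{x_{φ(h_i)}} for every i. This copy is ordered as H. ∎

The *bull* is a triangle with pendant vertices attached to two different vertices.

**Lemma 5.** Let H have at least four vertices. Then H or co-H satisfies the hypothesis of Lemma 4, or is complete, a star, a clique with one pendant vertex, P_4, or the bull.

*Proof.* Assume neither graph is 2-connected. Choose v and w so that H − v and co-H − w are disconnected. Necessarily v ≠ w. The graph H − v − w and its complement cannot both be disconnected. So, after complementing and exchanging names if necessary, w is isolated in H − v. Thus w has degree at most one, and J = H − w has a disconnected complement.

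If J is 2-connected and not complete, Lemma 4 applies. If J is complete, H is a clique with a pendant vertex or the complement of a star.

Otherwise J has a cut vertex c. Since co-J is disconnected, c is adjacent to all of D = J − c. In co-H the vertex c has degree at most one. If co-H − c is 2-connected, the preceding paragraph applies to co-H.

As co-D is connected, co-H − c fails to be 2-connected only if w has an H-neighbour v ∈ D that has exactly one neighbour z in co-D. Then z is isolated in D, because D is disconnected.

So H consists of an edge cv, a set M adjacent to both c and v, and pendant vertices z at c and w at v. Its complement has the same form, with M complemented. If |M| ≤ 1, we get P_4 or the bull. Otherwise we may assume M is not a clique, and Lemma 4 applies to M ∪ {c, v}. ∎

## 6. Stars and paths

We specify four-vertex patterns by their edges on 1 < 2 < 3 < 4.

**Lemma 6.** Let S_{a,b} be the star with a leaves before its centre and b after it, where a, b ≥ 1 and a + b ≥ 3. Then Ord(S_{a,b}) is NP-hard, even on graphs of girth at least five. Also, Ord({12, 24}) is NP-hard.

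*Proof.* Use the Boolean CSP with ≠ and the (a+b)-ary relation "the number of ones is not a". The latter is a proper relation with full binary projections, and it contains more than half of all tuples. So it is neither bijunctive nor affine, and (F4) applies.

Call variables joined by ≠ *partners*. Replacing variables by paths of ≠-constraints, we may assume that occurrences are bounded, every variable has a partner, and no constraint repeats a variable. Apply Lemma 3 with an edge for ≠, and a star with terminal leaves for the other relation.

Given a solution, place first the V_x with x = 1, then the private centres, then the remaining V_x. Terminals are sources or sinks, and no private centre has exactly a left neighbours. So S_{a,b} is avoided.

Conversely, suppose S_{a,b} is avoided. Each vertex of U_x has at least s neighbours in U_y for every partner y. Hence x cannot have partners on both sides in ≺. Put x = 1 if x precedes its partners, and x = 0 otherwise.

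A vertex of U_x has fewer than a left neighbours if x = 1, and fewer than b right neighbours if x = 0. Let it mark the copies containing these edges. In an unmarked star, the left neighbours of the centre are exactly the terminals of value 1. Their number is not a, so we have a solution.

For {12, 24}, use the same graph with (a, b) = (1, 2). Given a solution, the terminals of value 1 and the centres with no such neighbour form an independent set. The rest induces a forest of stars. Place the independent set first, then each star as an interval. In a copy of the pattern, vertices 2, 3, 4 would lie in one star. Then 3 would be adjacent to 2 or 4, a contradiction.

Conversely, an ordering avoiding {12, 24} has the following property.

(2) If w has a left neighbour u and a right neighbour u′, then for no y do four of the sets U_y^j lie between w and u′.

Indeed, take h ∉ {u, w, u′} in the U-set of a partner of y. It has a neighbour in each of the four sets. Each of u, w, u′ is adjacent to at most one of these neighbours, so one of them completes the pattern.

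By (2), if x ≺ y are partners, all vertices of U_x are sources. So we can define values as before. Suppose a constraint has x = 1 and y = z = 0, with y ≺ z. Take a copy with terminals in U_x, U_y^1 and U_z^s. If its centre precedes U_z, then (2) fails at the centre. Otherwise (2) fails at the y-terminal. ∎

**Lemma 7.** Ord(H) is NP-hard for every ordering H of P_4.

*Proof.* Up to mirror and complement there are four cases. All our graphs have girth at least five, so every four-vertex path is induced.

**{12, 23, 34}.** By the Gallai–Roy theorem, an avoiding ordering exists exactly when the graph is 3-colourable. Apply (F3).

**{12, 13, 34}.** In an avoiding ordering, each vertex has at most one right neighbour that is not a sink. So the non-sinks induce a forest, and the sinks are independent.

Conversely, take a partition into a forest and an independent set. Order the forest so that each vertex has at most one right neighbour in it, and append the independent set. This avoids the pattern. The same graphs form C(S_{1,2}), by the same argument with sources and with the independent set placed first. Apply Lemma 6.

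**{13, 23, 24}.** This pattern is avoided exactly when, for each edge u < v, either u is the first neighbour of v or v is the last neighbour of u.

Reduce from Betweenness. The gadget is a private path p–q–p′, with p adjacent to terminals x, y, and p′ adjacent to two terminals z_1, z_2 of the variable z. Order the sets V_x by a solution. Up to renaming, insert the private vertices as x < p < z_1 < q < p′ < z_2 < y. This satisfies the condition.

Conversely, in a typical copy x, y are the two extreme neighbours of p, and z_1, z_2 are those of p′. So q lies between x and y, and between z_1 and z_2. Hence ≺ is a solution.

**{12, 13, 24}.** Reduce from Non-crossing. Give each variable x a new partner x̄. Add an edge constraint on (x̄, x), and a three-leaf star with private centre on (x̄, x̄, x). For each non-crossing constraint use a private edge pp′, with p adjacent to x, x′ and p′ adjacent to y, y′.

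Given a solution, put all V_x̄ first and then the V_x in solution order. Put each private star centre in a block immediately before its neighbour in V_x. In each non-crossing constraint one pair, say {x, x′}, has no member of the other between its members. Put p just before the earlier of V_x, V_{x′} and its blocks, and put p′ at the very beginning.

Only star centres and the vertices p have neighbours on both sides. A star centre cannot be vertex 2 of the pattern, as this would give a 4-cycle. Nor can p, since neither y nor y′ lies between p and its last neighbour.

Conversely, take an avoiding ordering. We first show:

(3) If u ≺ v are partners, all neighbours of a vertex h ∈ U_v^1 precede U_v^3.

Indeed, h has a neighbour in U_u, which has a neighbour in U_v^2. A still later neighbour of h would complete the pattern.

Suppose x ≺ x̄, and fix h ∈ U_x. Take two star copies at h whose other leaves lie in U_x̄^1 × U_x̄^3 and U_x̄^1 × U_x̄^4. Call their centres q < q′. Both precede U_x̄^3 by (3). If h < q, then h, q, q′ and the last leaf of q form the pattern. If q < h, use q, h, the leaf of q in U_x̄^1, and a neighbour of h in U_x̄^2. Thus x̄ ≺ x for every x.

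Finally suppose a constraint is violated, say x ≺ y ≺ x′ ≺ y′. Take a copy with terminals in U_x^1, U_y^1, U_{x′}, U_{y′}. By (3), p precedes U_y and p′ precedes U_{x′}. If p′ < p, then (p′, p, y, x′) is the pattern. Otherwise (p, p′, x′, y′) is. ∎

## 7. Two transfer lemmas

Let X[Y] be the graph obtained by substituting a copy of Y for each vertex of X.

**Lemma 8.** Obtain H_0 from a k-vertex pattern H by keeping one vertex from each maximal run of consecutive vertices with equal closed neighbourhoods. For t = k|X|, we have X ∈ C(H_0) if and only if X[K_t] ∈ C(H).

*Proof.* Order the cliques as intervals, following an ordering of X that avoids H_0. In a copy of H, different runs would use different cliques, giving H_0 in X.

Conversely, in any ordering of X[K_t], Lemma 1 gives pairwise separated k-subsets of the cliques. A copy of H_0 in the resulting order of X expands to a copy of H. ∎

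Call a pattern *simple* if no proper interval with at least two vertices is a module. The class of a simple pattern is closed under X[Y]: order the copies of Y as intervals. Every ordering of P_4 is simple.

Let H′ be H without its first vertex, and H″ be H without its last vertex.

**Lemma 9.** Suppose Ord(H′) is NP-hard on inputs X from which one can construct in polynomial time a graph X\* such that:

1. if X ∈ C(H′), then X\* ∈ C(H′);
2. if X\* can be partitioned into a graph in C(H″) and a graph in C(H′), then X ∈ C(H′).

Then Ord(H) is NP-hard. In particular, this holds if H′ is simple, Ord(H′) is NP-hard, and some graph Y lies in C(H′)∖C(H″). By mirroring, the roles of H′ and H″ may be exchanged.

*Proof.* Let Z be the disjoint union of two copies of X\* if H′ is connected, and their complete join otherwise. Let k = |H|. For each set of at most 2k vertices of Z, add a vertex with exactly this neighbourhood in Z. Make the new vertices a clique if the first two vertices of H are non-adjacent, and independent otherwise.

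If X ∈ C(H′), then Z ∈ C(H′). Put the new vertices before an avoiding ordering of Z. A copy of H would use at most one new vertex, leaving H′ in Z.

Conversely, suppose an ordering avoids H. No copy of H″ in Z lies entirely before a copy of H′. Otherwise some new vertex has the adjacencies needed to complete both, and it lies after the first copy or before the second.

Take the longest prefix of Z avoiding H″, and delete the next vertex if there is one. The remaining suffix avoids H′. One copy of X\* is untouched by the deletion, so X ∈ C(H′).

For the special case, take X\* = X[Y]. The part in C(H″) contains no whole copy of Y. So the other part meets every copy of Y, and thus contains X. ∎

## 8. A clique with a pendant vertex

**Lemma 10.** Ord(H) is NP-hard if H is a clique with one pendant vertex and has k ≥ 4 vertices.

*Proof.* Let w be the pendant vertex and v its neighbour. By mirroring, assume w < v. We write patterns as words, using K for a run of all k − 2 other vertices, and a, b, c for single other vertices. By Lemma 8, it suffices to treat

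wvK, awvb, wavb, awbv, Kwv, wKv, awbvc.

The patterns awvb and wavb are simple, since their only nontrivial modules are {a, b} and {a, b, w}.

**wvK.** Take a (k−1)-uniform hypergraph of girth greater than four, and make each hyperedge a clique. An ordering avoids H exactly when the first vertex of every hyperedge is a source. The sources then meet every hyperedge exactly once. Conversely, any such set can be placed first. Apply (F3) to positive 1-in-(k−1) SAT.

**awvb.** This is the complement of {12, 24}. Apply Lemma 6.

**wavb.** In a graph with no 4-cycle, this pattern is avoided exactly when each triangle contains the first neighbour of its middle vertex.

Reduce from Betweenness, using triangles xyp and z_1z_2p′ joined by the private edge pp′. Here z_1, z_2 are terminals of z. Given a solution, insert the private vertices as x < z_1 < p′ < z_2 < p < y, up to renaming.

Conversely, in a typical copy p and p′ are the middle vertices. Moreover p′ > min(x, y) and p > min(z_1, z_2). So U_z is neither before both U_x and U_y nor after both.

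**Patterns ending in v.** Let D = H − v, a clique together with an isolated vertex. Fix a graph Z ∉ C(D) with no (k−1)-clique. For D = awb take C_5, which is not a cocomparability graph. For D = Kw or wK, take two disjoint (k−2)-cliques.

Given a graph G_0 and *test sets* S_i ⊆ V(G_0), add disjoint copies Z_i of Z, with Z_i completely joined to S_i. We claim:

(4) The new graph is in C(H) if and only if G_0 has an H-avoiding ordering in which every S_i avoids D.

In an avoiding ordering, the last vertex of S_i ∪ Z_i lies in Z_i, because Z_i contains D. So S_i avoids D. Conversely, put the Z_i after G_0. If a copy of H ends in Z_i, its disconnected part D lies wholly in S_i or wholly in Z_i. The first is excluded by assumption, and the second gives a (k−1)-clique in Z_i. This proves (4).

**awbv.** Apply Lemma 3 to Non-betweenness, with the gadget consisting of an edge xy and an isolated terminal z. The resulting G_0 is triangle-free. Use the gadget copies as test sets in (4). Ordering the V_x by a solution passes all tests. Conversely, if all tests are passed, then ≺ is a solution.

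**Kwv and wKv.** We first simulate a precedence constraint x < y. For Kwv, add an isolated (k−2)-clique Q, and k − 3 new vertices forming a clique Q′ with y. Use the test sets Q + u for u ∈ {x} ∪ (Q′ − y), and Q′ + u for u ∈ Q.

Each test says that u is not last. So y is last in {x} ∪ Q ∪ Q′. Conversely, if x < y, put Q just before y and Q′ − y at the beginning. This passes the tests and creates no H. Indeed, a new vertex could only play w, would have to lie in Q′ − y, and would then be too early. For wKv use the mirrored gadget, attached at x, with Q′ − x at the end of G_0.

It remains to prove hardness for disjoint copies of H with precedence constraints. The reduction is in the spirit of polygraph acyclicity [P]. For each literal occurrence o in a 3-SAT instance, take a copy of H and name three of its vertices a_o, b_o, c_o:

- in Kwv, the last vertex of K, then w, then v;
- in wKv, the vertex w, then a vertex of K, then v.

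Prescribe the order of all vertices other than b_o as in H. The copy then forms H exactly when a_o < b_o < c_o.

For a clause with occurrences 1, 2, 3, require a_1 < b_2, a_2 < b_3 and a_3 < b_1. For contradictory occurrences o, o′, require b_o < c_{o′} and b_{o′} < c_o.

In a valid ordering, call o *chosen* if c_o < b_o. Otherwise b_o < a_o. A clause with no chosen occurrence gives a cycle of inequalities, and so do two contradictory chosen occurrences. Hence the formula is satisfiable.

Conversely, number each clause cyclically so that occurrence 3 is true. List a_3, b_1, a_1, b_2, a_2 for each clause. Then list all c_3, then all b_3, then all c_1 and c_2. Insert the other vertices in their prescribed order. This ordering is valid.

**awbvc.** Here H′ is wavb and H″ is awbv. The graph K_2[C_5] is in C(H′) by substitution. It is not in C(H″), since its last vertex is adjacent to a whole C_5. Apply Lemma 9. ∎

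**Remark.** The hard inputs constructed for awbv and abwv come with proper colourings using boundedly many colours. The graph G_0 has bounded degree in the first case and an explicit 3-colouring in the second. The Z_i need at most three further colours.

## 9. The bull

**Lemma 11.** Ord(H) is NP-hard for every ordering H of the bull.

*Proof.* We need two auxiliary graphs.

For a triangle-free pattern F and any q, there is a triangle-free graph Y_q such that every q-colouring has a class inducing a graph outside C(F). To get it, place a copy of F on each tuple from Lemma 2, with g = 3 and ε = 1/(2q|F|). Any ordering of a largest colour class splits into |F| large intervals, and so contains F.

Let Y° be the graph X[K_24], where X is a triangle with a pendant vertex at each corner. The graph Y° is chordal. Since X is not a comparability graph, Lemma 8 gives Y° ∉ C(wvab).

Write the bull as a path z–c–v–w with a vertex m adjacent to c and v. Its complement is a bull with pendant vertices v and c. Up to mirror, complement and renaming, we may assume z is first.

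**Case 1: w is neither second nor last.** Then H″ is triangle-free. Up to mirror, H′ is awvb, awbv or abwv. In the first case, apply Lemma 9 with Y_1 for F = H″.

In the other two cases, let X be a hard input with a proper q-colouring χ, where q is constant. Take Y_q for F = H″. Form X\* from copies X_y of X, one for each vertex y of Y_q. For each edge yy′, join all equally coloured pairs between X_y and X_{y′}.

Every triangle lies in one X_y. The pendant vertex of H′ lies between two of its triangle vertices. So ordering the X_y as intervals proves condition 1 of Lemma 9.

If X ∉ C(H′), then in a partition as in condition 2, every X_y has a vertex in the part belonging to C(H″). Colour y by the colour of this vertex. Each colour class of Y_q then embeds in that part as an induced subgraph, a contradiction. So condition 2 holds.

**Case 2: w is second.**

- For zwcvm and zwmvc, the pattern H′ is wavb and H″ is triangle-free. Apply Lemma 9 with Y_1.
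- Mirroring and complementing turns zwmcv into zwmvc, and puts zwcmv and zwvmc in Case 1.
- For zwvcm, the pattern H″ is an ordered P_4 containing L_2, and H′ is wvab. Apply the mirrored Lemma 9 with Y°.

**Case 3: w is last.** Up to mirror there are four orderings.

For **zcvmw** and **zmvcw**, the pattern H′ is the mirror of wavb. Its class is closed under substitution and contains all chordal graphs. For zcvmw, the pattern H″ is wvab, so apply Lemma 9 with Y°. For zmvcw, it is wabv, so use K_2[2K_2]. The last vertex of this graph is adjacent to a whole 2K_2, and therefore completes wabv.

For **zvmcw**, consider graphs with no 4-cycle. The pattern is avoided exactly when each triangle contains the last neighbour of its first vertex or the first neighbour of its last vertex.

Reduce from Non-betweenness. For "u is not between x and y", use triangles xyp and u_1u_2p sharing a private vertex p, where u_1, u_2 are terminals of u. Given a solution, put p between the pairs {x, y} and {u_1, u_2}.

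Conversely, in a typical copy both triangles must satisfy the condition at p. They share only p, so p is first in one and last in the other. Hence ≺ is a solution.

For **zcmvw**, again consider graphs with no 4-cycle. The pattern is avoided exactly when every triangle contains a source or a sink.

Use the CSP on {−, 0, +} whose ternary relation requires at most one −, at most one +, and not all entries 0. It is NP-hard. The constraint (o, o, e) forces o = 0 and, by symmetry, e = −. The constraint (x, e, o) then forces x ∈ {0, +}. On such variables the relation is 1-in-3.

By (F3), take an instance of girth greater than four and replace its constraints by triangles. A solution gives an avoiding ordering by listing the values −, 0, + in turn. An avoiding ordering gives a solution by labelling sources −, sinks + and all other vertices 0. ∎

A non-elementary pattern has at least four vertices, and neither it nor its complement is complete or a star with its centre at an end. Lemmas 4–7, 10 and 11 therefore prove (C), which completes the proof of the Theorem. Both corollaries follow, since every non-tame set contains a non-elementary pattern, a pair from (B), or the complement of such a pair. ∎
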